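\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\RSS}{\mathrm{RSS}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\ANC}{\mathrm{ANC}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tO}{\tilde O}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Selecting the number of possibly frequent change-points:\\ an added-noise criterion that matches the oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pre-set penalties for choosing the number of change-points suit some signals and fail on others. We give a data-driven rule that is asymptotically optimal for the signal at hand. It computes the least-squares solution path twice, on the data and on the data with a little added noise, and compares the residual sums of squares. For every mean vector of length $T$ in Gaussian noise, the squared error of the selected segmentation is at most $1+o(1)$ times that of the best segmentation on the path, plus a term polylogarithmic in $T$. With known variance, nothing is assumed about the number, spacing or size of the changes. With unknown variance, up to $T/3$ arbitrary change-points are allowed. We show that no pre-set penalty has this property. The main step is a proof that the loss of the least-squares fit with $k$ change-points concentrates around its mean, for every signal and every $k$, although the fit is non-convex and discontinuous in the data.
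\end{abstract}

\section{Introduction}

Every method of multiple change-point detection has to decide how many change-points to report. We study this decision in the model
\begin{equation}\label{eq:model}
X_t=f_t+\sigma\ve_t,\qquad t=1,\ldots,T,
\end{equation}
where $f\in\mathbb{R}^T$ is deterministic and the $\ve_t$ are i.i.d.\ $N(0,1)$. We call $t$ a change-point of a vector $g$ if $g_t\ne g_{t+1}$. We write $J(g)$ for the number of change-points of $g$, and $N=J(f)$.

Fryzlewicz (2020) showed by simulation that many established procedures, including those based on the Schwarz criterion (Yao, 1988), find almost nothing when change-points are frequent. He traced this in part to penalties and thresholds that do not adapt to the signal, and to biased estimation of $\sigma$. His WBS2.SDLL procedure computes a complete solution path and lets the shape of the path determine the model. Its consistency theorem, however, assumes spacings proportional to $T$, and hence bounded $N$. This leaves open the question behind that work. Can one data-driven rule choose essentially the best model on a solution path, whether the changes are rare or frequent, strong or weak? Earlier results bearing on this question fall into three groups.

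The first group concerns change-points that are strong enough to be detected individually. Optimal detection and localisation rates are known, also for diverging $N$ (Cho and Kirch, 2022; Kov\'acs et al., 2023; Verzelen et al., 2023), and Davis and Walther (2026) treat the false discovery rate. These results do not identify the best model size for a given signal when many of its changes are close to the limit of detectability.

The second group consists of oracle inequalities for penalised least squares (Birg\'e and Massart, 2001, 2007; Lebarbier, 2005). These hold for all $f$. They bound the risk by a constant times the best trade-off between approximation error and a term of order $\sigma^2k\log(T/k)$, where $k$ is the number of fitted change-points. This benchmark can exceed the loss of the best available segmentation by a logarithmic factor. The stronger classical requirement is \emph{asymptotic efficiency} (Shibata, 1981; Li, 1987): the ratio of the loss of the selected model to the smallest available loss should tend to one. The slope heuristics achieves this for collections of polynomially many linear models (Arlot, 2019, Theorem 1), whereas there are $2^{T-1}$ segmentations. Section 5.3 of Arlot (2019) explains the role that concentration of the loss plays in such proofs. General concentration results of this kind rely on convexity (Chatterjee, 2014; van de Geer and Wainwright, 2017).

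The third group estimates the prediction error directly. Akaike-type corrections have been derived for a fixed number of changes (Ninomiya, 2005; Gr{\o}nneberg et al., 2026). Cross-validation is studied by Arlot and Celisse (2011). Pein and Shah (2021) show that its usual form can be far from optimal even in squared error, and prove consistency of a modified form for slowly growing $N$.

This paper gives an asymptotically efficient choice of the number of change-points. Let $\hat f_k$ be the least-squares fit with at most $k$ change-points. We construct $\hat k$ such that, for every $f\in\mathbb{R}^T$ and with probability tending to one,
\begin{equation}\label{eq:main}
\|\hat f_{\hat k}-f\|^2\le(1+o(1))\min_{0\le k\le T-1}\|\hat f_k-f\|^2+\sigma^2(\log T)^C .
\end{equation}
The minimum is over the losses realised on the same data, and contains no penalty term. When $\sigma$ is unknown, (\ref{eq:main}) still holds for all signals with $N\le T/3$. To our knowledge, no inequality of this form was previously available for multiple change-point detection. The proof rests on a concentration theorem for $\|\hat f_k-f\|^2$, in which the role of convexity is taken by the fact that two segmentations can be cut and spliced together.

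Section \ref{sec:motiv} defines the benchmark and shows that no pre-set penalty attains it. Section \ref{sec:main} contains the concentration theorem, the criterion and the oracle inequality. Section \ref{sec:prac} covers tuning and computation, and Section \ref{sec:disc} the limits of the results. All proofs are in the Appendix.

\section{Motivation}\label{sec:motiv}

\subsection{The least-squares solution path and its oracle}

For $k=0,\ldots,T-1$, let
\[
\cS_k=\{g\in\mathbb{R}^T:J(g)\le k\},\qquad \RSS_k(x)=\min_{g\in\cS_k}\|x-g\|^2,
\]
where $\|\cdot\|$ is the unnormalised Euclidean norm. Let $\hat f_k$ attain $\RSS_k(X)$. The losses along the path, and the oracle loss, are
\[
L_k=\|\hat f_k-f\|^2,\qquad L_*=\min_kL_k .
\]
We measure the size of the problem by the deterministic quantities
\[
b_k^2=\RSS_k(f),\qquad m_k=k+1+b_k^2/\sigma^2,\qquad m_*=\min_km_k .
\]

Many procedures return one of the $\hat f_k$. Examples are PELT with any penalty per change-point (Killick et al., 2012), the dimension-jump and slope-estimation versions of the slope heuristics, the rule of Lavielle (2005), and cross-validated least squares. None of them can have a loss below $L_*$, however it is tuned.

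\subsection{Shortcomings of pre-set penalties}

The difficulty observed by Fryzlewicz (2020) cannot be removed entirely by a better formula for the penalty, even if $\sigma$ is known.

\begin{prop}\label{prop:neg}
Let $\sigma=1$. There is an absolute constant $c>0$ such that the following holds for all large $T$. Let $\pen:\{0,\ldots,T-1\}\to\mathbb{R}$ be any deterministic function, and let $\tilde k$ minimise $\RSS_k(X)+\pen(k)$. Then there is a signal with $N\ge cT$, all of whose segments have length at least 5, for which
\[
P\{L_{\tilde k}>(1+c)L_*\}\ge1/2 .
\]
\end{prop}

The reason is that, to stop close to $N$ when all the jumps are large, the penalty has to rise steeply just after $N$. A penalty that does so for every $N$ is too heavy for signals with moderate jumps.

\section{Concentration along the solution path and the added-noise criterion}\label{sec:main}

From now on $T$ exceeds an absolute constant, and $C$ denotes absolute constants that may change from line to line. We write $A\lesssim B$ if $A\le(\log T)^CB$.

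\subsection{Theoretical properties of the solution path}

Put $P_k=2\ip{X-f}{\hat f_k-f}$. Since
\[
L_k=\RSS_k(X)+P_k-\|X-f\|^2,
\]
$P_k$ is the ideal penalty: adding it to $\RSS_k(X)$ would select the oracle. Our first theorem says that both $L_k$ and $P_k$ are essentially deterministic.

\begin{theorem}\label{th:conc}
Let $X$ follow model (\ref{eq:model}) with arbitrary $f\in\mathbb{R}^T$. With probability at least $1-T^{-1}$, the following hold for all $k=0,\ldots,T-1$.
\begin{enumerate}
\item[(i)] $L_k\lesssim\sigma^2m_k\lesssim\sigma^2+L_k$.
\item[(ii)] $|L_k-\E L_k|+|P_k-\E P_k|\lesssim\sigma^2m_k^{0.99}$.
\item[(iii)] For all $\gamma\in[0,1]$, every $g\in\cS_k$ with $\|X-g\|^2\le\RSS_k(X)+\gamma\sigma^2m_k$ satisfies
\[
\big|\,\|g-f\|^2-L_k\big|\lesssim\sigma^2\big(\gamma^{1/36}m_k+m_k^{0.99}\big).
\]
\end{enumerate}
\end{theorem}

By (i) and (ii), $L_k/\E L_k\to1$ as soon as $m_k$ exceeds a fixed power of $\log T$. By (iii), every algorithm that nearly minimises the residual sum of squares has nearly the same loss.

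Nothing similar holds for least squares over a general non-convex set. Take the union of $\{f\}$ and a $k$-dimensional affine subspace at squared distance $\sigma^2k$ from $f$. The two parts fit the data about equally well, and the loss is either zero or about $2\sigma^2k$, each with probability near $1/2$.

Here is an informal account of why such a tie cannot occur for segmentations. Suppose two fits were nearly optimal, and their inner products with the noise differed by an amount of order $k$. Cut the time axis into blocks, and in each block amplify or damp the noise at random by a fraction $s$. This changes the noise distribution, and hence the expected optimal fit, only at order $s^2$. On the other hand, choosing the better of the two fits in each block gains at order $s$, which gives a contradiction if splicing is cheap.

This is the mechanism by which disorder removes first-order phase transitions (Imry and Ma, 1975; Aizenman and Wehr, 1990). A related study of near-optimal solutions, for a particular dynamic program with i.i.d.\ costs, is Aldous et al.\ (2009). In our setting the signal is arbitrary, the number of change-points is constrained globally, and the errors must be small relative to $m_k$, which can be far smaller than $T$. The last point requires a perturbation that acts only on the small part of the noise to which the fit can respond.

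\subsection{Model selection by added noise}

\subsubsection{Methodology}

Given $h\in(0,1)$ and an estimate $\hat\sigma$, the procedure is as follows.
\begin{enumerate}
\item Draw $Z\sim N(0,I_T)$ independently of $X$, and put $X^h=X+\sqrt h\,\hat\sigma Z$.
\item For $k=0,\ldots,T-1$, compute the \emph{added-noise criterion}
\[
\ANC(k)=\RSS_k(X)+\frac2h\big\{\RSS_k(X)-\RSS_k(X^h)\big\}.
\]
\item Return $\hat f_{\hat k}$, where $\hat k$ minimises $\ANC(k)$.
\end{enumerate}
The penalty measures how much of the added noise a fit with $k$ change-points absorbs. If $\cS_k$ were a linear space, the mean of the criterion over $Z$ would be Mallows' $C_p$ up to an additive constant. The added noise affects only the choice of $k$; the reported fit uses the original data.

\subsubsection{Theoretical properties of the criterion}

\begin{theorem}\label{th:oracle}
There is an absolute constant $\alpha_0$ such that the following holds. Let $X$ follow model (\ref{eq:model}) with arbitrary $f\in\mathbb{R}^T$, and let $0<h\le(\log T)^{-\alpha_0}$. With probability at least $1-T^{-1}$, simultaneously for all values of $\omega=\hat\sigma^2/\sigma^2$ in $(0,2]$:
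\begin{enumerate}
\item[(i)] there is a random number $c_0$, not depending on $k$, such that for all $k$,
\[
|\ANC(k)-c_0-L_k|\le h^{1/36}L_k+\sigma^2h^{-4}+3\sigma|\omega-1|\sqrt{TL_k}\,;
\]
\item[(ii)] $\displaystyle \sqrt{L_{\hat k}}\le(1+h^{1/36})\sqrt{L_*}+\sigma h^{-2}+3\sigma|\omega-1|\sqrt T$.
\end{enumerate}
\end{theorem}

If $\sigma$ is known, then $\omega=1$, and the choice $h=(\log T)^{-\alpha_0}$ gives (\ref{eq:main}) uniformly over $\mathbb{R}^T$.

If $\sigma$ is unknown, the usual median-based estimator is not adequate, since it is inconsistent when $N$ is proportional to $T$. We use the empirical characteristic function instead, in the spirit of Matias (2002) and Jin and Cai (2007). Let
\[
\hat\psi(u)=\frac1{T-1}\sum_{t<T}\cos\{u(X_{t+1}-X_t)\},\qquad \nu=5\sqrt{(\log T)/T},
\]
and let $U$ be the set of numbers $2^i$, $i\in\mathbb{Z}$, that do not exceed $1/\min_t|X_{t+1}-X_t|$. Define
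\begin{equation}\label{eq:sig}
\hat\sigma^2=\sup\big\{y\ge0:\hat\psi(u)\le e^{-yu^2}+\nu\ \text{ for all }u\in U\big\}.
\end{equation}

\begin{corollary}\label{cor:var}
Use (\ref{eq:sig}) and $h=(\log T)^{-\alpha}$, with fixed $\alpha\ge\alpha_0$. Consider any sequence of pairs $(f,\sigma)$, indexed by $T$, such that either $N\le T/3$ throughout or $m_*=o(T)$. With probability tending to one,
\[
\sqrt{L_{\hat k}}\le(1+o(1))\sqrt{L_*}+2\sigma(\log T)^{2\alpha}.
\]
If in addition $m_*\ge(\log T)^{4\alpha+2}$, then $L_{\hat k}/L_*\to1$ in probability.
\end{corollary}

The first case covers the signals of Proposition \ref{prop:neg}. It also covers both frequent-change test signals of Fryzlewicz (2020), extended periodically, at any fixed noise level; these have $N\sim T/5$ and $N\sim2T/7$. The second case covers signals that are only approximately piecewise constant.

\subsection{Comparison with other perturbation methods}

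Perturbing the data to estimate optimism is an established idea, due to Breiman (1992) and Ye (1998). Shen and Huang (2006) give optimality results for it under abstract conditions on the competing procedures. Oliveira et al.\ (2021) obtain an unbiased estimate of the risk of an arbitrary procedure at a slightly higher noise level. Bellec and Zhang (2021) analyse tuning by unbiased risk estimation for Lipschitz estimators, a class that excludes $\hat f_k$.

Unbiasedness at a higher noise level is not enough for (\ref{eq:main}). One needs to know that the risk changes little with the noise level, and that the realised loss is close to the risk. Proposition \ref{prop:key} and Theorem \ref{th:conc} establish these facts for segmentation, without assumptions on $f$.

\section{Practicalities}\label{sec:prac}

\emph{The parameter $h$.} The choice of $h$ need not depend on the signal. For instance, $h=\exp\{-(\log\log T)^2\}$ is admissible for all large $T$, and gives a remainder $\sigma^2T^{o(1)}$. No upper bound on $k$ has to be supplied.

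\emph{Computation.} The criterion requires two runs of the dynamic program of Auger and Lawrence (1989), which takes $O(T^3)$ operations for the complete path. In the frequent-change regime, where $L_*$ is of order $\sigma^2T$, near-linear time suffices.

\begin{prop}\label{prop:fast}
Suppose $b_0^2\le\sigma^2T\log T$. Given $\hat\sigma$, a step function $\tilde f$ can be computed in $O(T\log^CT)$ operations such that, with probability at least $1-T^{-1}$, if $\omega\le2$ then
\[
\|\tilde f-f\|\le\sqrt{L_*}+\sigma\sqrt T\,\big(1/\log T+3|\omega-1|\big).
\]
\end{prop}

\section{Discussion}\label{sec:disc}

The results show that the best number of change-points for an individual signal can be matched to first order in squared error, although no pre-set penalty does so. They have three limitations.

First, the exponents and constants produced by the proofs are far too large to guide the choice of $h$ at realistic sample sizes, and we make no claim about numerical performance. Second, optimality is in squared error, which remains meaningful when some changes are undetectable; we do not claim that $\hat k=N$. Third, the proof uses Gaussian noise and the optimality of the least-squares fits. Greedy paths such as that of WBS2 are covered only where they meet the condition of Theorem \ref{th:conc}(iii).

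\appendix
\section{Proofs}

\subsection{Preliminaries}

We take $\sigma=1$, except in the proof of Corollary \ref{cor:var}. We write $\tO(B)$ for a quantity whose absolute value is $\lesssim B$, and put $\ell=100\log T$. An event is \emph{likely} if its probability is $1-O(T^{-4})$. For an interval $I$, $\|g\|_I$ is the norm of $g1_I$, and a change-point $t$ is \emph{inside} $I$ if $t,t+1\in I$. Maximisers are chosen measurably.

We use Gaussian concentration in the following form (Boucheron et al., 2013). An $L$-Lipschitz function of a Gaussian vector with covariance at most the identity deviates from its mean by more than $Lx$ with probability at most $2e^{-x^2/2}$.

Call $z\in\mathbb{R}^T$ \emph{regular} if, for every interval $I$, its projection on $\mathrm{span}(1_I,f1_I)$ has squared norm at most $\ell$. The regular vectors form a symmetric convex set, and by a union bound it is likely that $2\ve$ is regular. Suppose that $w$ vanishes outside $r$ disjoint intervals, and on each of them is a linear combination of $1$ and $f$. Then the Cauchy--Schwarz inequality gives
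\begin{equation}\label{eq:reg}
|\ip zw|\le\sqrt{r\ell}\,\|w\|\qquad\text{for regular }z .
\end{equation}

Fix $k$ and write $m=m_k$. Define
\[
H(z,g)=2\ip z{g-f}-\|g-f\|^2=\|z\|^2-\|f+z-g\|^2 .
\]
For regular $z$ and $g\in\cS_k$, (\ref{eq:reg}) gives
\begin{equation}\label{eq:H}
-2\|g-f\|^2-m\ell\le H(z,g)\le2m\ell-\tfrac12\|g-f\|^2 .
\end{equation}
Let $f^*\in\cS_k$ attain $b_k$. Comparison with $f^*$ shows that, for regular $z$,
\begin{equation}\label{eq:ball}
g\in\cS_k,\quad H(z,g)\ge\max_{\cS_k}H(z,\cdot)-m\quad\Longrightarrow\quad\|g-f\|^2\le7m\ell .
\end{equation}
Put $R=4\sqrt{m\ell}$. For each $j\le T-1$ with $b_j\le R$, let
\[
F_j(z)=\max\{H(z,g):g\in\cS_j,\ \|g-f\|\le R\}.
\]
These functions are convex and $2R$-Lipschitz. Write $F=F_k$. For regular $z$, (\ref{eq:ball}) shows that the constraint on $\|g-f\|$ in $F(z)$ is inactive, so that
\begin{equation}\label{eq:FR}
F(z)=\|z\|^2-\RSS_k(f+z).
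\end{equation}
The function $\phi(a)=\E F(a\ve)$ is convex. Let $p$ be its right derivative at $1$.

The following lemma says that the residual sum of squares is nearly convex in the number of change-points.

\begin{lemma}\label{lem:cvx}
For every $x\in\mathbb{R}^T$ and every $k$ there is $\lambda\ge0$ such that
\[
\RSS_j(x)\ge\RSS_k(x)-\lambda(j-k+2)\qquad\text{for all }j .
\]
\end{lemma}

\begin{proof}
Write $r_j=\RSS_j(x)$. Let $-\lambda$ be a one-sided slope at $k$ of the greatest convex minorant of $j\mapsto r_j$, and let $\mu=\min_j(r_j+\lambda j)$. It suffices to show that $r_k\le\mu-\lambda(k-2)$. This is clear if the minimum is attained at $k$. Otherwise it is attained at some $j_1<k<j_2$, with optimal fits $g_1,g_2$. Here $J(g_2)>k$, since otherwise the minimum would also be attained at $k$.

For $1\le t<T$, let $y_t$ be the vector equal to $g_1$ on $[1,t]$ and to $g_2$ on $[t+1,T]$, and let $y_t'=g_1+g_2-y_t$. Let $n(t)$ be the number of change-points of $g_1$ inside $[1,t]$, plus the number of those of $g_2$ inside $[t+1,T]$, plus one. Then $J(y_t)\le n(t)$ and $J(y_t')\le j_1+j_2+2-n(t)$. We have $n(1)>k\ge n(T-1)$, and $n$ moves in steps of at most one. So $n(t)=k$ for some $t$, and
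\[
r_k\le\|x-y_t\|^2=r_{j_1}+r_{j_2}-\|x-y'_t\|^2\le2\mu-\lambda(j_1+j_2)-\{\mu-\lambda(j_1+j_2+2-k)\}.
\]
The right-hand side equals $\mu-\lambda(k-2)$.
\end{proof}

\subsection{The main estimate}

\begin{prop}\label{prop:key}
Let $m^{-1/100}\le\eta\le1$ and $s=\eta^{35}$. Every chord of $\phi$ within $[1-s/2,1+s/2]$ has slope $p+\tO(\eta m)$.
\end{prop}

\begin{proof}
Let $a^\pm=1\pm s/2$, let $g^\pm$ attain $F(a^\pm\ve)$, and put
\[
w=g^+-g^-,\qquad\kappa=\ip\ve w .
\]
Since $2\E\ip\ve{g^\pm-f}$ is a subgradient of $\phi$ at $a^\pm$, it suffices to prove that
\begin{equation}\label{eq:goal}
\E\kappa\lesssim\eta m .
\end{equation}
We always have $|\kappa|\le2R\|\ve\|$. Hence (\ref{eq:goal}) holds if $m\ge T/\eta^2$, and the complement of a likely event contributes only $\tO(\sqrt m)$ to $\E\kappa$. For regular $\ve$ we have $|\kappa|\lesssim m$, by (\ref{eq:reg}). We may therefore assume that
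\[
1/T\le\eta\le(\log T)^{-C_0},
\]
with the absolute constant $C_0$ as large as we wish. Thus a factor $\eta^{1/2}$ absorbs any of the logarithmic factors below.

Put $\rho=\eta^3$ and write $\ve=\ve'+\rho W$, where $\ve'\sim N(0,(1-\rho^2)I_T)$ and $W\sim N(0,I_T)$ are independent. Let $\mathcal E$ be the event that $2\ve$ and $2W$ are regular and that the two likely events found in Step 1 occur. On $\mathcal E$, the vectors $a^\pm\ve$ and $\ve'$ are regular. In particular, $g^\pm$ maximises $H(a^\pm\ve,\cdot)$ over all of $\cS_k$ and satisfies the bound in (\ref{eq:ball}).

\medskip\noindent\emph{Step 1: cells containing few fitted change-points.}
Put $n=\max\{1,\lfloor T/(m\ell^{13})\rfloor\}$. From left to right, cut $[1,T]$ into \emph{cells} $D$, each as long as possible subject to
\[
|D|\le n,\qquad\|f-\bar f_D\|_D\le1,
\]
where $\bar f_D$ is the mean of $f$ on $D$. At most $2m\ell^{13}$ cells have length $n$. Every other cell except the last, once extended by one point to the right, either has a change-point of $f^*$ inside it or contributes more than $1$ to $\|f-f^*\|^2$. There are at most $k+2b_k^2$ of these, so the total number of cells is $\tO(m)$.

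In terms of $u=(g-\bar f_D)1_D$, the contribution of $D$ to $H(z,g)$ is, up to a term not involving $u$,
\[
H_D(z,u)=2\ip{z+f-\bar f_D}{u}-\|u\|^2 .
\]

We claim that on $\mathcal E$ \emph{neither $g^+$ nor $g^-$ has more than $\ell^2$ change-points inside any cell.} We may assume $n\ge2$. We first show that the following is likely: for every cell and every partition of it into intervals $I_0,\ldots,I_j$, the projection $\Pi$ on $\mathrm{span}(1_{I_0},\ldots,1_{I_j})$ satisfies
\begin{equation}\label{eq:ent}
\|\Pi\ve\|^2\le j(\log n+7\log\ell+C)+C\ell .
\end{equation}
The coefficient $1$ of $j\log n$ matters here.

We approximate intervals on grids adapted to their lengths, as is usual for scan statistics (e.g.\ Arias-Castro et al., 2005). Let $d_i$ be the largest power of two not exceeding $\max(1,|I_i|/\ell^2)$. Let $I_i'$ be the largest subinterval $(x,y]$ of $I_i$ with $x$ and $y$ divisible by $d_i$. Then $|I_i|<2\ell^2d_i$ and $|I_i\setminus I_i'|\le2|I_i|/\ell^2$. With $e_I=1_I/\sqrt{|I|}$, this gives $\|e_{I_i}-e_{I_i'}\|\le2/\ell$. So for regular $\ve$, by (\ref{eq:reg}),
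\[
\ip\ve{e_{I_i}}^2\le\ip\ve{e_{I'_i}}^2+7 .
\]

We now count the sequences $(I'_0,\ldots,I'_j)$. There are at most $\ell^{j+1}$ choices of $(d_i)$. Given these, reveal the $I_i'$ in the lexicographic order of $(d_i,i)$. No two indices that are revealed before all their neighbours are adjacent, so there are at most $j/2+1$ of them. For each of these, $I_i'$ has at most $2n\ell^2$ possible values. Any other $I_i'$ has an endpoint at distance less than $2d_i$ from a neighbour already revealed, and so has at most $4\ell^2$ possible values. The number of sequences is therefore at most $n^{j/2+1}(4\ell^3)^{j+1}$. For each sequence, $\sum_i\ip\ve{e_{I'_i}}^2$ is $\chi^2_{j+1}$, and
\[
P(\chi^2_{j+1}\ge x)\le\ell^{(j+1)/2}e^{-(1-1/\ell)x/2}.
\]
A union bound over sequences, cells and $j$ proves (\ref{eq:ent}).

Next, define $x_0$ by $TP(|\ve_1|\ge x_0)=18m\ell^3$. Gaussian tail bounds give
\[
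2\log(T/m)-7\log\ell-C\le x_0^2\le\ell .
\]
It is likely that $|\ve_t|\ge x_0$ for at least $9m\ell^3$ indices $t$.

Let $(g,a)$ be one of $(g^\pm,a^\pm)$, and suppose that $g$ has $j\ge4$ change-points inside a cell $D$. Replace $g$ on $D$ by $\bar f_D$, and call the result $g_0$. This removes at least $j-2$ change-points. With $\Pi$ given by the partition of $D$ into the pieces of $g$, it lowers $H(a\ve,\cdot)$ by at most
\[
(a\|\Pi\ve\|+1)^2\le a^2(1+1/\ell)\|\Pi\ve\|^2+1+\ell\le a^2\{j(\log n+8\log\ell)+C\ell\}.
\]
As $\|g_0-f\|^2\le8m\ell$, at least $m$ indices $t$ satisfy both $|\ve_t|\ge x_0$ and $|g_{0,t}-f_t|\le1/\ell$. At $\lfloor j/2\rfloor-1$ of them, reset $g_{0,t}$ to $f_t+a\ve_t$. The result lies in $\cS_k$, and each reset raises $H(a\ve,\cdot)$ by at least
\[
(ax_0-1/\ell)^2\ge2a^2\{\log(T/m)-4\log\ell\}.
\]
By the optimality of $g$,
\[
(j-3)\{\log(T/m)-4\log\ell\}\le j(\log n+8\log\ell)+C\ell .
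\]
Since $\log n\le\log(T/m)-13\log\ell$, we obtain $j\log\ell\le C\ell$, and the claim follows.

\medskip\noindent\emph{Step 2: a short substitute for the noise.}
We construct a vector $v$, depending only on $\ve'$, such that
\begin{align}
&\E\|v\|^2\lesssim m\eta^{-12},\label{eq:v1}\\
&|\ip vy|\lesssim\sqrt{J(y)+1}\,\|y\|\quad\text{for all }y\in\mathbb{R}^T,\label{eq:v2}\\
&\ip vw=\kappa+\tO(\eta m)\quad\text{on }\mathcal E .\label{eq:v3}
\end{align}

Bisect each cell repeatedly, as evenly as possible, down to single points. To each interval that is split, attach a \emph{Haar vector}: a unit vector supported on that interval, constant on both halves and summing to zero. The Haar vectors and the $e_D$ together form an orthonormal basis of $\mathbb{R}^T$. A Haar coefficient of $y$ is non-zero only if $y$ has a change-point inside the corresponding support, and each change-point is inside at most $\ell$ supports.

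Divide $[-1/\eta,1/\eta]$ geometrically into $\tO(\eta^{-4})$ bins, so that $|x-y|\le\eta^4(|x|+1/T)$ whenever $x$ and $y$ share a bin. For a cell $D$, consider the vectors $u$ supported on $D$ with $\|u\|\le1/\eta$ and with between $1$ and $\ell^2$ change-points inside $D$. Sort them into \emph{classes} by the number of these change-points and by the bins of their first and last values on $D$. There are $\tO(\eta^{-8})$ classes per cell.

Call a member $u$ of a class $\mathcal K$ \emph{competitive} if
\[
H_D(\ve',u)>\sup_{\mathcal K}H_D(\ve',\cdot)-\eta^{3/2}.
\]
Call a Haar vector $e$ \emph{active} if $|\ip ue|>2\eta$ for some competitive $u$. If $\ve'$ is regular, let $v$ be the projection of $\ve'$ on the span of the active Haar vectors and all the $e_D$. Otherwise let $v=0$. For regular $\ve'$,
\begin{equation}\label{eq:exp}
\ip{\ve'-v}y=\sum_{e\text{ inactive}}\ip{\ve'}e\ip ye,\qquad|\ip{\ve'}e|\le\sqrt{2\ell}\ \text{ for every basis vector }e .
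\end{equation}
The sum has at most $J(y)\ell$ non-zero terms. Together with (\ref{eq:reg}), this gives (\ref{eq:v2}).

To prove (\ref{eq:v1}), fix a cell and a class $\mathcal K$, and let $u^*(z)$ maximise $H_D(z,\cdot)$ over the closure of $\mathcal K$. Suppose that some competitive $u\in\mathcal K$ has $\ip ue>2\eta$. Put $\tau=\eta^{1/2}$ and $u^*=u^*(\ve'+\tau e)$. Then
\[
H_D(\ve'+\tau e,u^*)\ge H_D(\ve'+\tau e,u),\qquad H_D(\ve',u^*)\le H_D(\ve',u)+\eta^{3/2}.
\]
Subtracting gives $\ip{u^*}e\ge\ip ue-\eta/2\ge\eta$. The density ratio of $\ve'+\tau e$ to $\ve'$ is at most $2$ on the set $\{z:\ip ze\le\ell\}$, and $\ve'+\tau e$ falls outside this set with probability at most $1/T$. So such a $u$ exists with probability at most
\[
2P\{\ip{u^*(\ve')}e\ge\eta\}+1/T .
\]
The same holds with $-e$ in place of $e$. By Bessel's inequality, at most $\eta^{-4}$ Haar vectors have $|\ip{u^*(\ve')}e|\ge\eta$. Hence the class activates at most $2\eta^{-4}+2$ vectors in expectation. Summing over classes and cells, and using the coefficient bound in (\ref{eq:exp}), proves (\ref{eq:v1}).

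To prove (\ref{eq:v3}), work on $\mathcal E$. Call a cell \emph{good} if $\|g^\pm-\bar f_D\|_D\le1/\eta$ for both signs. Let $D$ be good, let $(g,a)$ be one of $(g^\pm,a^\pm)$, and suppose that $u=(g-\bar f_D)1_D$ is not constant on $D$. By Step 1, $u$ belongs to a class $\mathcal K$. We show that it is competitive.

Given $u_1\in\mathcal K$, reset the levels of its first and last segments in $D$ to the first and last values of $u$, and call the result $u_2$. By the choice of bins,
\[
\|u_2-u_1\|\le\eta^4(\|u_1\|+1)\le2\eta^3 .
\]
Substituting $u_2$ for $u$ in $g$ does not increase the number of change-points, so $H_D(a\ve,u_2)\le H_D(a\ve,u)$. By (\ref{eq:reg}), $H_D(a\ve,u_1)=H_D(a\ve,u_2)+\tO(\eta^2)$. Since $a\ve-\ve'=(a-1)\ve+\rho W$, (\ref{eq:reg}) also shows that replacing $a\ve$ by $\ve'$ changes $H_D$ on $\mathcal K$ by $\tO((s+\rho)/\eta)=\tO(\eta^2)$. Therefore $H_D(\ve',u_1)\le H_D(\ve',u)+\tO(\eta^2)$ for all $u_1\in\mathcal K$, and $u$ is competitive.

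It follows that $|\ip we|\le4\eta$ for every inactive $e$ in a good cell. These cells contribute $\tO(\eta m)$ to the sum in (\ref{eq:exp}) with $y=w$. By (\ref{eq:ball}), only $\tO(\eta^2m)$ cells are not good, and by Step 1 they carry $\tO(\eta^2m)$ non-zero Haar coefficients of $w$. By the Cauchy--Schwarz inequality they contribute $\tO(\eta\sqrt m\,\|w\|)=\tO(\eta m)$. Finally, $\ip{\rho W}w=\tO(\rho m)$. This proves (\ref{eq:v3}).

\medskip\noindent\emph{Step 3: a blockwise perturbation changes the optimum little.}
By (\ref{eq:v2}), $\max_t|v_t|\lesssim1$. Put $V=\eta^{-50}$, and cut $[1,T]$ from left to right into \emph{blocks} $A_1,\ldots,A_B$, each as long as possible subject to $\|v\|_{A_i}^2\le V$. Then $B\le1+2\|v\|^2/V$, so
\begin{equation}\label{eq:B}
\E B\lesssim m\eta^{38}.
\end{equation}
Let $v_i=v1_{A_i}$, and let $\xi_1,\xi_2,\ldots$ be standard normal variables, independent of each other and of $(\ve',W)$. Define
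\[
\zeta=s\sum_{i\le B}\xi_iv_i,\qquad\Delta=\max_j\max_\pm\{F_j(\ve\pm\zeta)-F_j(\ve)\}.
\]
By convexity, $\Delta\ge0$.

Condition on $\ve'$, and put $\bar v_i=v_i/\|v_i\|$, omitting any $v_i=0$. The vector $\rho W\pm\zeta$ has the same distribution as
\[
\rho W+\sum_i\big\{(\rho^2+s^2\|v_i\|^2)^{1/2}-\rho\big\}\ip W{\bar v_i}\bar v_i .
\]
The sum has expected norm at most $\sqrt B\,s^2V/(2\rho)$. So the conditional means of $F_j(\ve\pm\zeta)$ and $F_j(\ve)$ differ by at most $R\sqrt B\,s^2V/\rho$. As $\rho^2+s^2V\le1$, Gaussian concentration shows that taking the maximum over $j$ and the sign adds at most $CR\sqrt{\log T}$ in expectation. Using (\ref{eq:B}) and $sV/\rho=\eta^{-18}$, we get
\begin{equation}\label{eq:Delta}
\E\Delta\lesssim s\eta m+\sqrt m\le2s\eta m .
\end{equation}

\medskip\noindent\emph{Step 4: making the two fits meet.}
From now on we work on $\mathcal E$. Put $q=\lceil\eta^{-36}\rceil$, and let $\mathcal T$ be the set of points that are change-points of $g^+$ or of $g^-$. Call a block \emph{rich} if it contains at least $4q+2$ points of $\mathcal T$.

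In a rich block $A_i$, at least $q+1$ of the first $2q+1$ points of $\mathcal T$ belong to the same fit. That fit has $q$ complete segments between these points, and one of them, $I$, has $\|w\|_I^2\le\|w\|_{A_i}^2/q$. Let $t_i$ minimise $|w_t|$ over $I$. Shift the level of that fit on $I$ so that the two fits agree at $t_i$. The shift has norm at most $\|w\|_I$. Do the same with the last $2q+1$ points of $\mathcal T$ in the block, obtaining $t_i'>t_i$. Put $K_i=[t_i,t_i']$.

The shifted segments are pairwise disjoint. So the modified fits $\tilde g^\pm$ agree at both ends of every $K_i$, have no new change-points, and satisfy
\begin{equation}\label{eq:mod}
\|\tilde g^+-g^+\|^2+\|\tilde g^--g^-\|^2\le2\|w\|^2/q\le56m\ell/q\lesssim s\eta m .
\end{equation}
In particular $\|\tilde g^\pm-f\|^2\le8m\ell$. Hence any vector that agrees at each $t$ with $\tilde g^+$ or with $\tilde g^-$ lies within distance $R$ of $f$.

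Put $\tilde w=\tilde g^+-\tilde g^-$. By (\ref{eq:reg}), (\ref{eq:v2}), (\ref{eq:v3}) and (\ref{eq:mod}), both $\ip\ve{\tilde w}$ and $\ip v{\tilde w}$ equal $\kappa+\tO(\eta m)$. The restriction of $\tilde w$ to the complement of $\bigcup_iK_i$ has at most $5qB$ change-points. So, by (\ref{eq:v2}),
\begin{equation}\label{eq:K}
\sum_{i\text{ rich}}\ip v{\tilde w1_{K_i}}=\kappa+\tO\big(\eta m+\sqrt{qBm}\big).
\end{equation}

Each level of $g^\pm$ is the mean of $f+a^\pm\ve$ over its segment. Therefore
\[
H(a^\pm\ve,\tilde g^\pm)=F(a^\pm\ve)-\|\tilde g^\pm-g^\pm\|^2 .
\]
We also have $F(a^+\ve)+F(a^-\ve)\ge2F(\ve)$ and $H(a^\pm\ve,g)=H(\ve,g)\pm s\ip\ve{g-f}$. It follows that
\begin{equation}\label{eq:near}
H(\ve,\tilde g^+)+H(\ve,\tilde g^-)\ge2F(\ve)-s\kappa-\tO(s\eta m).
\end{equation}

\medskip\noindent\emph{Step 5: splicing.}
Call a rich block \emph{balanced} if $\tilde g^+$ and $\tilde g^-$ have equally many change-points inside $K_i$. Let $Q$ be the number of rich blocks that are not balanced. Let $\mathcal B$ consist of the balanced blocks if $Q\le\eta^{52}m$, and of all rich blocks otherwise. In the first case, the omitted blocks contribute at most $\sqrt{QV}\|\tilde w\|\lesssim\eta m$ in absolute value to (\ref{eq:K}). So in both cases (\ref{eq:K}) remains true with the sum taken over $\mathcal B$. Note that $\mathcal B$ does not depend on the $\xi_i$.

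Let $g'$ equal $\tilde g^-$ on those $K_i$ with $i\in\mathcal B$ and $\xi_i<0$, and $\tilde g^+$ elsewhere. Let $g''=\tilde g^++\tilde g^--g'$. Because the fits meet at the ends of each $K_i$,
\[
J(g')+J(g'')=J(\tilde g^+)+J(\tilde g^-)\le2k .
\]
Write $G_j=\|\ve\|^2-\RSS_j(X)$, so that $F_j(\ve)\le G_j$ and $F(\ve)=G_k$. We claim that
\begin{equation}\label{eq:budget}
G_{J(g')}+G_{J(g'')}\le2F(\ve)+\tO(s\eta m).
\end{equation}

If $Q\le\eta^{52}m$, then $J(g')\le k$ and $J(g'')\le k$, and the claim is clear. Otherwise, one of the two fits has more change-points than the other inside $K_i$ for at least $Q/2$ values of $i$. Replacing it by the other fit on these intervals gives a vector $g$ with $J(g)\le k-Q/2$ and $\|g-f\|\le R$. Take $\lambda$ from Lemma \ref{lem:cvx} with $x=X$. Then, by (\ref{eq:H}),
\[
\lambda(Q/2-2)\le G_k-H(\ve,g)\lesssim m .
\]
Thus $\lambda\lesssim\eta^{-52}\le s\eta m$. The lemma bounds the left-hand side of (\ref{eq:budget}) by $2G_k+4\lambda$, which proves the claim.

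Since $H$ is a sum over $t$,
\[
H(\ve,\tilde g^+)+H(\ve,\tilde g^-)+2\ip\zeta{g'-g''}=H(\ve+\zeta,g')+H(\ve-\zeta,g'')\le G_{J(g')}+G_{J(g'')}+2\Delta .
\]
Now $g'-g''$ equals $\mathrm{sign}(\xi_i)\tilde w$ on $K_i$ for $i\in\mathcal B$, and $\tilde w$ elsewhere. Averaging over the $\xi_i$ alone therefore gives
\[
\E_\xi\ip\zeta{g'-g''}=s\sqrt{2/\pi}\sum_{i\in\mathcal B}\ip v{\tilde w1_{K_i}} .
\]
Combine the last two displays with (\ref{eq:K}), (\ref{eq:near}) and (\ref{eq:budget}), and divide by $s$. On $\mathcal E$ we obtain
\[
\big(2\sqrt{2/\pi}-1\big)\kappa\lesssim\eta m+\sqrt{qBm}+\E_\xi\Delta/s .
\]
The constant on the left is positive. By (\ref{eq:B}) and (\ref{eq:Delta}), the right-hand side has expectation $\tO(\eta m)$. This proves (\ref{eq:goal}).
\end{proof}

\subsection{Proofs of the results in Sections \ref{sec:motiv}--\ref{sec:prac}}

\noindent\textbf{Proof of Theorem \ref{th:conc}.}
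We show that each statement is likely for fixed $k$. A union bound over $k$ then finishes the proof.

\emph{Part (i).} The first inequality follows from (\ref{eq:ball}). For the second, put $k'=k+1$. The vectors $g-f$ with $g\in\cS_k$ lie in $\binom{T-1}k$ subspaces of dimension at most $k+2$. By a $\chi^2$ tail bound, and since $k'\log(eT/k')\ge\log T$, it is likely that
\[
H(\ve,\hat f_k)\le C\sqrt{k'\log(eT/k')L_k}\le k'/4+CL_k\log(eT/k').
\]
Let $\Pi$ be the projection given by a fixed partition into $k'$ intervals that attains $b_k$. It is likely that
\[
H(\ve,\hat f_k)\ge H(\ve,\Pi X)=\|\Pi\ve\|^2-b_k^2-2\ip\ve{f-\Pi f}\ge k'/2-2b_k^2-C\log T .
\]
Since $b_k^2\le L_k$, we obtain
\begin{equation}\label{eq:low}
k'\le C\{L_k\log(eT/k')+\log T\}.
\end{equation}
As $m_k\le k'+L_k$, part (i) follows.

\emph{Parts (ii) and (iii).} By Gaussian concentration on a grid of mesh $1/T$ and the Lipschitz property of $F$, it is likely that
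\[
F(a\ve)=\phi(a)+\tO(\sqrt m)\qquad\text{for all }a\in[1/2,3/2].
\]
Let $g$ be as in (iii). By (\ref{eq:ball}), $\|g-f\|\le R$, so
\[
F(a\ve)\ge H(a\ve,g)\ge F(\ve)-\gamma m+2(a-1)\ip\ve{g-f}.
\]
Take $\eta=\max(\gamma^{1/36},m^{-1/100})$, $s=\eta^{35}$ and $a=1\pm s/2$. Proposition \ref{prop:key} gives
\begin{equation}\label{eq:P}
2\ip\ve{g-f}=p+\tO\big(\eta m+(\gamma m+\sqrt m)/s\big)=p+\tO(\eta m).
\end{equation}
Hence
\[
\|g-f\|^2=2\ip\ve{g-f}-H(\ve,g)=p-\phi(1)+\tO(\eta m).
\]
This applies also to $\hat f_k$ with $\gamma=0$, which proves (iii). It shows, further, that on a likely event $L_k$ and $P_k$ are within $\tO(m^{0.99})$ of deterministic numbers. Since $b_k\le\sqrt{L_k}\le b_k+2\|\ve\|$, both variables have standard deviation at most $CT\sqrt m$. Conditioning on a likely event therefore changes their means by $O(\sqrt m)$, and (ii) follows. \hfill$\square$

\medskip\noindent\textbf{Proof of Theorem \ref{th:oracle}.}
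We work on the event of the previous proof. It is also likely that $2Z$ is regular, that $\|\ve\|^2$ and $\|Z\|^2$ are at most $2T$, and, by the same grid argument, that
\[
F(\ve+yZ)=\phi\big(\sqrt{1+y^2}\big)+\tO(\sqrt m)\qquad\text{for all }y\in[0,1].
\]
Take $y=\sqrt{h\omega}$. The vector $\ve+yZ$ is regular, so (\ref{eq:FR}) gives
\[
\ANC(k)=c_0-F(\ve)+\frac2h\{F(\ve+yZ)-F(\ve)\},
\]
where $c_0=\|\ve\|^2+\frac2h(\|\ve\|^2-\|\ve+yZ\|^2)$.

We have $1<\sqrt{1+h\omega}\le1+h$ and $\frac2h(\sqrt{1+h\omega}-1)=\omega+O(h)$. Apply Proposition \ref{prop:key} with $\eta=\max\{(2h)^{1/35},m^{-1/100}\}$. By (\ref{eq:P}), $p=P_k+\tO(m^{0.99})$. Also $|P_k|\lesssim m$ and $L_k=P_k-F(\ve)$. Therefore
\[
\ANC(k)=c_0+L_k+(\omega-1)P_k+\tO\big(h^{1/35}m+m^{0.99}+\sqrt m/h\big).
\]
Both $m^{0.99}$ and $\sqrt m/h$ are at most $h^{1/35}m+h^{-3}$. Moreover, $m\lesssim1+L_k$ and $|P_k|\le2\sqrt{2TL_k}$. So, if $\alpha_0$ is large enough,
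\begin{equation}\label{eq:crit}
|\ANC(k)-c_0-L_k|\le\gamma L_k+\beta\sqrt{L_k}+r,
\end{equation}
where $\gamma=h^{1/36}/3\le1/20$, $\beta=2\sqrt{2T}|\omega-1|$ and $r=h^{-4}/4$. A union bound over $k$ proves (i).

Put $x=\sqrt{L_{\hat k}}$ and $x_*=\sqrt{L_*}$. By (\ref{eq:crit}) and the definition of $\hat k$,
\[
x^2-x_*^2\le\gamma(x+x_*)^2+\beta(x+x_*)+2r .
\]
Hence $x-x_*\le\gamma(x+x_*)+\beta+\sqrt{2r}$: divide by $x+x_*$ if this is at least $\sqrt{2r}$, and note that the inequality is trivial otherwise. Rearranging gives (ii). \hfill$\square$

\medskip\noindent\textbf{Proof of Corollary \ref{cor:var}.}
All statements in this proof hold with probability tending to one. We have $\E\hat\psi(u)=e^{-u^2\sigma^2}\psi(u)$, where $\psi$ is defined as $\hat\psi$ is, with $f$ in place of $X$.

In both cases of the corollary, at least $T/2$ increments of $f$ are at most $\sigma$ in absolute value. It follows that
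\[
\sigma T^{-3}\le\min_t|X_{t+1}-X_t|\le\sigma/\log T .
\]
By the bounded differences inequality, $|\hat\psi(u)-\E\hat\psi(u)|\le\nu$ for the $O(\log T)$ powers of two with $T^{-1}\le u\sigma\le T^3$. For smaller $u$ we have $e^{-u^2\sigma^2}+\nu\ge1$. Thus $\omega\ge1$. Also, for each power of two with $1/2<u\sigma\le\log T$,
\[
\omega-1\le-(u\sigma)^{-2}\log\{\psi(u)-2\nu e^{u^2\sigma^2}\},
\]
provided the argument of the logarithm is positive.

Put $x=m_*/T$. First take $u\sigma\in(1/2,1]$. Comparing the increments of $f$ with those of its best approximation in $\cS_k$ gives
\[
(T-1)\{1-\psi(u)\}\le2k+2b_k^2/\sigma^2\qquad\text{for every }k .
\]
As $m_*\le T/3+1$, this yields $\omega-1\le C(x+\nu)$. If $N\le T/3$, we may also take $u^2\sigma^2\in(\frac1{16}\log T,\frac14\log T]$. Then $\psi(u)\ge0.3$, so $\omega-1\le C/\log T$. In both cases $\omega\to1$, and
\[
T(\omega-1)^2\le C\log T+C\theta m_* ,
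\]
where $\theta=\min\{x,1/(x\log^2T)\}$ if $N\le T/3$, and $\theta=x$ if $m_*=o(T)$.

Let $k$ attain $L_*$. Either $L_*/\sigma^2\ge m_*/2$ or $k+1\ge m_*/2$. So, by (\ref{eq:low}),
\[
m_*\le C\{\sigma^{-2}L_*\log(2e/x)+\log T\}.
\]
In both cases $\theta\log(2e/x)\to0$, and therefore $\sigma^2T(\omega-1)^2\le o(L_*)+C\sigma^2\log T$. The first assertion now follows from Theorem \ref{th:oracle}(ii). The second follows from the first and the last display. \hfill$\square$

\medskip\noindent\textbf{Proof of Proposition \ref{prop:neg}.}
Put $M=10^5$, $c=P(\ve_1^2\ge2M+4)/4$ and $j=2\lceil cT\rceil$. Suppose that the conclusion fails for some penalty, and write $\pi(N)=\min_{k\ge N}\pen(k)$.

Let $N\le T/10$ be a positive multiple of $j$, and let $f$ have jumps of size $10\sqrt T$ at $5,10,\ldots,5N$. Suppose $\|\ve\|^2\le2T$. A fit that misses one of these change-points has loss at least $50T$, whereas $L_k\le4\|\ve\|^2\le8T$ for $k\ge N$. So for $k\ge N$ the fit $\hat f_k$ contains them all, and $L_k=\|\ve\|^2-\RSS_k(X)$. This is non-decreasing in $k$, and $L_*=L_N\le2T$.

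With probability tending to one, at least $j/2$ indices $t>T/2$ have $\ve_t^2\ge2M+4$, and the projection of $\ve$ on the indicator of the last segment has squared norm at most $j$. Isolating $j/2$ such points then shows that $L_{N+j}\ge L_N+(M+1)j$. By our supposition, there is an outcome with all these properties for which also $L_{\tilde k}\le(1+c)L_N\le L_N+j$. For this outcome $\tilde k\ge N$, and for all $k\ge N+j$,
\[
\pen(k)\ge\pen(\tilde k)+L_k-L_{\tilde k}\ge\pi(N)+Mj .
\]
Thus $\pi(N+j)\ge\pi(N)+Mj$. Summing over $N$ gives $\pen(k)\ge\pi(0)+MT/20$ for all $k\ge T/10$.

Now let $f$ alternate between $0$ and $20$, with change-points at the multiples of $5$ up to $T-5$. If $\|\ve\|^2\le2T$, then every $\RSS_k(X)$ lies in $[0,804T]$, so $\tilde k<T/10$. The fit misses at least $T/11$ change-points, at a cost of at least $200$ each. So $L_{\tilde k}\ge18T$, whereas $L_*\le8T$. This contradicts the supposition. \hfill$\square$

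\medskip\noindent\textbf{Proof of Proposition \ref{prop:fast}.}
Let $h=(\log T)^{-\alpha}$ with $\alpha$ a large absolute constant, and let $n_0=\lceil h^{-3}\rceil$. For $x=X$ and $x=X^h$, cut $[1,T]$ into $\lceil T/n_0\rceil$ windows of length at most $n_0$, and compute the complete least-squares path in each. This takes $O(Tn_0^2)$ operations.

Sort by slope the edges of the lower convex hulls of all the windows' RSS curves. Taking the edges in this order gives a sequence of fits. Each minimises, for some $\lambda\ge0$, the residual sum of squares plus $\lambda$ times the number of change-points inside windows. This number increases by at most $n_0$ from one fit to the next. Put $d=\lceil T/n_0\rceil+n_0\le2h^3T$. For every $k\ge hT$ we thus have a fit in $\cS_k$ whose residual sum of squares is known and is at most $\RSS_{k-d}(x)$.

Use these sums in place of $\RSS_k$ in the criterion, minimise over $k\ge hT$, and let $\tilde f$ be the corresponding fit to $X$. We work on the event of the proof of Theorem \ref{th:oracle}.

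We have $\RSS_0(x)\lesssim T$. Apply Lemma \ref{lem:cvx} at $k-d$. Taking $j=0$ gives $\lambda\lesssim1/h$, and then $j=k$ gives
\[
\RSS_{k-d}(x)-\RSS_k(x)\lesssim h^2T .
\]
So the criterion changes by $\tO(hT)$. Since $hT\le m_k\lesssim T$, Theorem \ref{th:conc}(iii) shows that the loss of each fit is $L_k+\tO(h^{1/36}T)$.

It remains to account for the restriction on $k$. Suppose that $L_*$ is attained at $k_*<k_1=\lceil hT\rceil$. Then
\[
L_{k_1}\le L_*+|P_{k_1}|+|P_{k_*}|\le L_*+\tO(\sqrt h\,T),
\]
by (\ref{eq:reg}). The argument following (\ref{eq:crit}) now gives
\[
\|\tilde f-f\|\le\sqrt{L_*}+3|\omega-1|\sqrt T+\tO\big(h^{1/72}\sqrt T\big),
\]
which proves the claim for $\alpha$ large enough. \hfill$\square$

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Aizenman, M. and Wehr, J. (1990). Rounding effects of quenched randomness on first-order phase transitions. \emph{Comm. Math. Phys.} 130.
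\item Aldous, D., Bordenave, C. and Lelarge, M. (2009). Dynamic programming optimization over random data: the scaling exponent for near-optimal solutions. \emph{SIAM J. Comput.} 38.
\item Arias-Castro, E., Donoho, D. and Huo, X. (2005). Near-optimal detection of geometric objects by fast multiscale methods. \emph{IEEE Trans. Inform. Theory} 51.
\item Arlot, S. (2019). Minimal penalties and the slope heuristics: a survey (with discussion). \emph{J. Soc. Fr. Stat.} 160(3).
\item Arlot, S. and Celisse, A. (2011). Segmentation of the mean of heteroscedastic data via cross-validation. \emph{Stat. Comput.} 21.
\item Auger, I. and Lawrence, C. (1989). Algorithms for the optimal identification of segment neighborhoods. \emph{Bull. Math. Biol.} 51.
\item Bellec, P. and Zhang, C.-H. (2021). Second-order Stein: SURE for SURE and other applications in high-dimensional inference. \emph{Ann. Statist.} 49.
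\item Birg\'e, L. and Massart, P. (2001). Gaussian model selection. \emph{J. Eur. Math. Soc.} 3.
\item Birg\'e, L. and Massart, P. (2007). Minimal penalties for Gaussian model selection. \emph{Probab. Theory Related Fields} 138.
\item Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.
\item Breiman, L. (1992). The little bootstrap and other methods for dimensionality selection in regression: X-fixed prediction error. \emph{J. Amer. Statist. Assoc.} 87.
\item Chatterjee, S. (2014). A new perspective on least squares under convex constraint. \emph{Ann. Statist.} 42.
\item Cho, H. and Kirch, C. (2022). Two-stage data segmentation permitting multiscale change points, heavy tails and dependence. \emph{Ann. Inst. Statist. Math.} 74.
\item Davis, L. and Walther, G. (2026). An optimal false discovery rate controlling procedure for changepoint detection. arXiv:2608.00219.
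\item Fryzlewicz, P. (2020). Detecting possibly frequent change-points: Wild Binary Segmentation 2 and steepest-drop model selection. \emph{J. Korean Statist. Soc.} 49. arXiv:1812.06880.
\item Gr{\o}nneberg, S., Hermansen, G. and Hjort, N. L. (2026). Estimation, inference and model selection for jump regression models. arXiv:2602.21663.
\item Imry, Y. and Ma, S.-K. (1975). Random-field instability of the ordered state of continuous symmetry. \emph{Phys. Rev. Lett.} 35.
\item Jin, J. and Cai, T. (2007). Estimating the null and the proportion of nonnull effects in large-scale multiple comparisons. \emph{J. Amer. Statist. Assoc.} 102.
\item Killick, R., Fearnhead, P. and Eckley, I. (2012). Optimal detection of changepoints with a linear computational cost. \emph{J. Amer. Statist. Assoc.} 107.
\item Kov\'acs, S., B\"uhlmann, P., Li, H. and Munk, A. (2023). Seeded binary segmentation: a general methodology for fast and optimal changepoint detection. \emph{Biometrika} 110.
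\item Lavielle, M. (2005). Using penalized contrasts for the change-point problem. \emph{Signal Process.} 85.
\item Lebarbier, \'E. (2005). Detecting multiple change-points in the mean of Gaussian process by model selection. \emph{Signal Process.} 85.
\item Li, K.-C. (1987). Asymptotic optimality for $C_p$, $C_L$, cross-validation and generalized cross-validation: discrete index set. \emph{Ann. Statist.} 15.
\item Matias, C. (2002). Semiparametric deconvolution with unknown noise variance. \emph{ESAIM Probab. Stat.} 6.
\item Ninomiya, Y. (2005). Information criterion for Gaussian change-point model. \emph{Statist. Probab. Lett.} 72.
\item Oliveira, N., Lei, J. and Tibshirani, R. J. (2021). Unbiased risk estimation in the normal means problem via coupled bootstrap techniques. arXiv:2111.09447.
\item Pein, F. and Shah, R. (2021). Cross-validation for change-point regression: pitfalls and solutions. arXiv:2112.03220.
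\item Shen, X. and Huang, H.-C. (2006). Optimal model assessment, selection, and combination. \emph{J. Amer. Statist. Assoc.} 101.
\item Shibata, R. (1981). An optimal selection of regression variables. \emph{Biometrika} 68.
\item van de Geer, S. and Wainwright, M. (2017). On concentration for (regularized) empirical risk minimization. \emph{Sankhy\=a A} 79.
\item Verzelen, N., Fromont, M., Lerasle, M. and Reynaud-Bouret, P. (2023). Optimal change-point detection and localization. \emph{Ann. Statist.} 51.
\item Yao, Y.-C. (1988). Estimating the number of change-points via Schwarz' criterion. \emph{Statist. Probab. Lett.} 6.
\item Ye, J. (1998). On measuring and correcting the effects of data mining and model selection. \emph{J. Amer. Statist. Assoc.} 93.
\end{list}

\end{document}
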